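\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fs{\mathfrak{s}}
\newcommand\R{\mathbb{R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Self-duality of invariant connections over non-reductive spaces]{Flatness and Self-Duality of Invariant Connections over Non-Reductive Homogeneous Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~The's theorem on invariant gauge fields over the non-reductive pseudo-Riemannian homogeneous spaces $G/K$ of Fels--Renner classes A5 and B3. When the structure group is compact, a comparison of eigenvalues shows that every Wang map vanishes on $[\fk,\g]$. In class A5 this leaves a single invariant connection, which is flat. In class B3 it leaves a family of connections which are self-dual up to orientation, so the Yang--Mills equations follow from the Bianchi identity. The argument needs neither the components of the invariant metrics nor a formula for the reduced Yang--Mills operator. It also gives the accompanying results for the other six classes.
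\end{abstract}

\maketitle

\section{Introduction}

On fields invariant under a transitive group, the differential equations of mathematical physics become algebraic, and this is a standard source of exact solutions. For gauge fields the reduction rests on Wang's description of invariant connections by linear maps \cite{Wang}. It is most often used over spaces $G/K$ that are \emph{reductive}, meaning that $\fk$ has an $\Ad(K)$-invariant complement in $\g$. For instance, Harnad, Tafel \& Shnider \cite{HTS} showed that canonical connections over Riemannian symmetric spaces are Yang--Mills, and Biswas \& Teleman \cite{BT} described the moduli of invariant connections over a reductive base.

A space with an indefinite invariant metric need not be reductive. Fels \& Renner \cite{FR} found that the four-dimensional non-reductive examples with $K$ connected fall into eight classes, A1--A5 and B1--B3. Gauge theory over these spaces was studied by D.~The \cite{The}. Call a principal $H$-bundle over $G/K$ \emph{homogeneous} if it is equipped with a lift of the $G$-action by bundle automorphisms. Such a bundle is determined by a homomorphism $\lambda:K\to H$ and is denoted by $P_\lambda$. It is shown in \cite{The} that, for compact semi-simple $H$, an invariant connection can coexist with a nontrivial $\lambda$ in just two classes:
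\begin{itemize}
\item A5, where $\g$ is a semidirect product of $\mathfrak{sl}(2,\R)$ with a four-dimensional solvable algebra, and $\dim\fk=3$;
\item B3, where $\g=(\mathfrak{sl}(2,\R)\ltimes\R^2)\times\R$ and $\fk\cong\R^2$.
\end{itemize}
Our aim is a simpler proof of the main result, Theorem 1.1, of that paper. We prove it in the following form, which adds self-duality and does not assume that $H$ is semi-simple.

\begin{theorem}\label{main}
Let $G/K$ be of class A5 or B3, with $K$ connected and with any $G$-invariant metric. Let $P_\lambda$ be a homogeneous bundle over $G/K$ whose structure group $H$ is compact and of positive dimension. Then every $G$-invariant connection on $P_\lambda$ is Yang--Mills. More precisely:
\begin{enumerate}
\item In class A5 there is exactly one $G$-invariant connection, and it is flat.
\item In class B3, $G$-invariant connections exist iff $\lambda_*$ vanishes on the line $\fk\cap[\g,\g]$. They are then parametrized by the centralizer $\fc$ of $\lambda_*(\fk)$ in $\h$, and only the one corresponding to $0$ is flat. Since $\fc\ne0$, non-flat ones exist.
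\item In class B3 the curvature of every $G$-invariant connection satisfies $*F=\pm F$.
\end{enumerate}
\end{theorem}

The proof in \cite{The} is the only earlier one known to us. It finds the Wang maps by a case analysis of the kernels and images of the operators $\ad_x$, $x\in\fk$. It then verifies the Yang--Mills equations by computation. For this it develops a covariant calculus on Lie algebra cochains, derives a component formula for the codifferential, lists the invariant metrics, and uses them to raise indices on the structure constants.

We replace these steps by two lemmas of linear algebra. Lemma~\ref{real} says that the two sides of Wang's equivariance condition vanish separately, so that the connections can be read off from $[\fk,\g]$. Lemma~\ref{star} controls the Hodge dual of the curvature, for all invariant metrics at once, by means of one element of the isotropy algebra. Beyond elementary gauge theory, we quote only Wang's theorem and the brackets that define the Fels--Renner classes.

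Both lemmas have antecedents. The fact that $\ad_y$, $y\in\h$, is diagonalizable with imaginary eigenvalues is already the basis of \cite[Lemmas 3.1 and 3.2]{The}. The link between totally null planes and self-dual curvature is classical and underlies Ward's correspondence \cite{Ward}, and it is equally classical that self-dual connections are Yang--Mills (see \cite{AHS}). The curvature formula \eqref{B3-curv} appears in \cite[\S4]{The}, where it is used to show that the reduced Lagrangian vanishes. Our contribution is the uniform statement of Lemma~\ref{real} and the observation that self-duality accounts for class B3.

The two lemmas are in Section~\ref{gauge}, and Theorem~\ref{main} is proved in Sections~\ref{pairs}--\ref{YM}. Section~\ref{rest}, which is not needed for that proof, recovers the remaining assertions of \cite[Theorems 3.3 and 3.4]{The}. Numbered references to \cite{The} are to its arXiv version.

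\section{Gauge theory with a compact structure group}\label{gauge}

Throughout, $K$ is a closed connected subgroup of a Lie group $G$, and $H$ is a compact Lie group of positive dimension. We identify the tangent space of $G/K$ at $o=eK$ with $\g/\fk$, and write $\bar v$ for the class of $v\in\g$. Angle brackets denote linear spans.

\subsection{Homogeneous bundles and Wang maps}

Let $P$ be a homogeneous principal $H$-bundle and fix $p\in P$ over $o$. The rule $kp=p\lambda(k)$ defines a homomorphism $\lambda:K\to H$, and $P$ is equivariantly isomorphic to $P_\lambda=G\times_\lambda H$ \cite{HSV}. Under $\iota:G\to P$, $g\mapsto gp$, invariant forms on $P$ pull back to left-invariant forms on $G$.

\begin{theorem}[Wang \cite{Wang}; see also {\cite[Ch.~II, Theorem 11.5]{KN}}]
The assignment $\omega\mapsto W=\iota^*\omega$ is a bijection from the $G$-invariant connections on $P_\lambda$ onto the linear maps $W:\g\to\h$ that extend $\lambda_*$ and satisfy
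\begin{equation}\label{wang}
W([x,v])=[\lambda_*x,Wv],\qquad x\in\fk,\ v\in\g.
\end{equation}
\end{theorem}

These are the \emph{Wang maps}. Condition \eqref{wang} expresses $K$-equivariance, since $K$ is connected. Pulling back the structure equation by $\iota$ gives the curvature at $o$:
\begin{equation}\label{curv}
F(\bar u,\bar v)=[Wu,Wv]-W([u,v]).
\end{equation}
As above, $\fc$ denotes the centralizer of $\lambda_*(\fk)$ in $\h$.

\begin{lemma}\label{real}
Suppose that $\fk$ is spanned by elements $x$ for which $\ad_x:\g\to\g$ has only real eigenvalues. Then a linear extension $W:\g\to\h$ of $\lambda_*$ is a Wang map iff
\[
W([\fk,\g])=0\quad\text{and}\quad W(\g)\subset\fc .
\]
\end{lemma}

\begin{proof}
The two conditions say that both sides of \eqref{wang} vanish, so they are sufficient. Conversely, let $W$ be a Wang map, let $x$ be one of the spanning elements, and put $A=\ad_{\lambda_*x}$. Since $A\circ W=W\circ\ad_x$, the operator $A$ preserves $W(\g)$, and the characteristic polynomial of $\ad_x$ annihilates $A|_{W(\g)}$. This restriction therefore has only real eigenvalues. It is also skew-symmetric for an $\Ad(H)$-invariant positive definite inner product on $\h$, so it is zero. Thus $W\circ\ad_x=A\circ W=0$, and by linearity this holds for all $x\in\fk$.
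\end{proof}

\subsection{The Hodge star operator}

Fix a $G$-invariant metric $\mu$ on $G/K$. Every $x\in\fk$ then induces a $\mu$-skew endomorphism $\bar v\mapsto\overline{[x,v]}$ of $\g/\fk$. Since $K$ is connected, $G/K$ has an invariant orientation, and the resulting Hodge star commutes with $G$. A connection $\omega$ with curvature $F$ is \emph{Yang--Mills} if $d_\omega{*F}=0$.

We say that a subspace $N$ \emph{annihilates} a form $\varphi$ if $i_u\varphi=0$ for all $u\in N$, that is, if $\varphi$ descends to the quotient by $N$. In dimension four, the scalar 2-forms annihilated by a given plane form a line.

\begin{lemma}\label{star}
Let $V$ be an oriented four-dimensional vector space with a nondegenerate scalar product $\mu$, and let $X$ be a skew endomorphism of rank two. If $\ker X$ annihilates a 2-form $\varphi$, then $\im X$ annihilates $*\varphi$. If moreover $\ker X=\im X$, then $*\varphi=\pm\varphi$.
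\end{lemma}

\begin{proof}
For $u\in\im X$, the covector $u^\flat=\mu(u,\cdot)$ vanishes on $\ker X$, because $X$ is skew. Hence the 3-form $\varphi\wedge u^\flat$ descends to the plane $V/\ker X$ and must be zero. Therefore $i_u{*\varphi}=*(\varphi\wedge u^\flat)=0$. If $\ker X=\im X$, then $*$ preserves the line of 2-forms annihilated by this plane. It acts there by a real number, which is $\pm1$ because $*^2=\pm1$.
\end{proof}

\section{The four-dimensional non-reductive spaces}

We use the bases $v_i$ of \cite[Theorems 2.2 and 2.3]{FR}. The dual basis $\theta^i$ is also regarded as a set of left-invariant forms on $G$, and those $\theta^i$ that vanish on $\fk$ as covectors on $\g/\fk$. When listing brackets, or the values of an operator on the basis, we omit those that are zero.

\subsection{The pairs A5 and B3}\label{pairs}

Both algebras contain $\mathfrak{sl}(2,\R)$, with
\begin{equation}\label{sl2}
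[v_1,v_2]=2v_2,\qquad [v_1,v_3]=-2v_3,\qquad [v_2,v_3]=v_1 .
\end{equation}

In class A5 we have $\dim\g=7$ and $\fk=\langle v_1+v_7,\ v_3-v_4,\ v_5\rangle$. The other brackets are
\begin{gather*}
[v_1,v_5]=-v_5,\qquad [v_1,v_6]=v_6,\qquad [v_2,v_5]=v_6,\qquad [v_3,v_6]=v_5,\\
[v_4,v_7]=2v_4,\qquad [v_5,v_6]=v_4,\qquad [v_5,v_7]=v_5,\qquad [v_6,v_7]=v_6 .
\end{gather*}
Thus $\ad_{v_1+v_7}=\operatorname{diag}(0,2,-2,-2,-2,0,0)$, and the other generators of $\fk$ act nilpotently:
\begin{align*}
\ad_{v_3-v_4}&:\quad v_2\mapsto-v_1,\quad v_1\mapsto2v_3,\quad v_6\mapsto v_5,\quad v_7\mapsto-2v_4,\\
\ad_{v_5}&:\quad v_2\mapsto-v_6,\quad v_6\mapsto v_4,\quad v_1\mapsto v_5,\quad v_7\mapsto v_5 .
\end{align*}
So Lemma~\ref{real} applies, with $[\fk,\g]=\langle v_1,\dots,v_6\rangle=[\g,\g]$.

In class B3 we have $\dim\g=6$ and $\fk=\langle v_3,\ v_5+v_6\rangle$. The other brackets are
\begin{equation}\label{B3-brackets}
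[v_1,v_4]=v_4,\qquad [v_1,v_5]=-v_5,\qquad [v_2,v_5]=v_4,\qquad [v_3,v_4]=v_5 .
\end{equation}
In particular $\fk\cap[\g,\g]=\langle v_3\rangle$. Both generators of $\fk$ act nilpotently:
\begin{align*}
\ad_{v_3}&:\quad v_2\mapsto-v_1,\quad v_1\mapsto2v_3,\quad v_4\mapsto v_5,\\
\ad_{v_5+v_6}&:\quad v_1\mapsto v_5,\quad v_2\mapsto-v_4 .
\end{align*}
So Lemma~\ref{real} applies again, with $[\fk,\g]=\langle v_1,v_3,v_4,v_5\rangle$.

\subsection{Invariant connections}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Put $z=\lambda_*(v_1+v_7)$. By Lemma~\ref{real}, a Wang map vanishes on $v_1,\dots,v_6$, so the only candidate is
\[
W=\theta^7\otimes z .
\]
The homomorphism $\lambda_*$ is itself a Wang map for the pair $(\fk,\fk)$. By the same lemma it vanishes on $[\fk,\fk]=\langle v_3-v_4,v_5\rangle$. Hence $W$ extends $\lambda_*$ and $z\in\fc$, so $W$ is a Wang map. Its image is abelian and it vanishes on $[\g,\g]$, so $F=0$ by \eqref{curv}.
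\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Lemma~\ref{real}, a Wang map vanishes on $v_1,v_3,v_4,v_5$, so $\lambda_*v_3=0$ is necessary. Assume this and put $z=\lambda_*(v_5+v_6)$. Then $\fc$ is the centralizer of $z$. It is nonzero, since it contains $z$ and equals $\h$ if $z=0$. By the lemma, the Wang maps are exactly
\[
W=\theta^2\otimes y+\theta^6\otimes z,\qquad y\in\fc .
\]
Each has abelian image. No bracket has a $v_6$-component, and the only one with a $v_2$-component is $[v_1,v_2]=2v_2$. So \eqref{curv} gives
\begin{equation}\label{B3-curv}
F=-2\,(\theta^1\wedge\theta^2)\otimes y,
\end{equation}
which vanishes iff $y=0$.
\end{proof}

\subsection{The Yang--Mills equations}\label{YM}

\begin{proof}[End of the proof of Theorem~\ref{main}]
In class B3, the vectors $\bar v_1,\bar v_2,\bar v_4,\bar v_5$ form a basis of $\g/\fk$. The skew endomorphism $X$ induced by $v_5+v_6\in\fk$ is $\bar v_1\mapsto\bar v_5$, $\bar v_2\mapsto-\bar v_4$. Hence
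\[
\ker X=\im X=\langle\bar v_4,\bar v_5\rangle ,
\]
and this plane annihilates $\theta^1\wedge\theta^2$. By Lemma~\ref{star} and \eqref{B3-curv}, $*F=\pm F$ at $o$, and so everywhere by invariance. This proves (3). The Bianchi identity now gives $d_\omega{*F}=\pm d_\omega F=0$. In class A5 the Yang--Mills equations hold because $F=0$.
\end{proof}

\subsection{The full classification}\label{rest}

Following \cite{The}, call $G/K$ \emph{$\lambda$-reductive} if $\fk$ has a complement $\fs$ in $\g$ with $\Ad(K)\fs\subset\ker\lambda_*\oplus\fs$. The associated \emph{canonical connection} is the one whose Wang map vanishes on $\fs$. A homogeneous bundle is called \emph{trivial} if $\lambda$ is trivial, that is, if it is equivariantly a product.

\begin{theorem}\label{all}
Let $G/K$ belong to one of the eight Fels--Renner classes, with any $G$-invariant metric.
\begin{enumerate}
\item Some nontrivial $P_\lambda$ admits a $G$-invariant connection iff the class is A5 or B3.
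\item If $P_\lambda$ admits a $G$-invariant connection, then $G/K$ is $\lambda$-reductive. In class A5 this connection is the canonical one.
\item In classes A4 and B2, the only $G$-invariant Yang--Mills connection is the product connection on the trivial bundle.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|l|c|}\hline
\text{Class}&\text{Generators $x$ of }\fk&\multicolumn{1}{c|}{\ad_x}&[\fk,\g]\\ \hline\hline
\text{A1}&v_3+v_4&v_2\mapsto-v_1,\ v_1\mapsto2v_3,\ v_5\mapsto v_4&\langle v_1,v_3,v_4\rangle\\ \hline
\text{A2}&v_4&v_3\mapsto-v_2,\ v_2\mapsto-v_1,\ v_5\mapsto v_4&\langle v_1,v_2,v_4\rangle\\ \hline
\text{A3}&v_3&v_5\mapsto v_2,\ v_2\mapsto-v_1,\ v_4\mapsto v_3&\langle v_1,v_2,v_3\rangle\\ \hline
\text{B1}&v_3&v_2\mapsto-v_1,\ v_1\mapsto2v_3,\ v_4\mapsto v_5&\langle v_1,v_3,v_5\rangle\\ \hline
\text{A4, B2}&v_3\pm v_6&v_2\mapsto-v_1,\ v_1\mapsto2v_3,\ v_4\mapsto v_5&\langle v_1,v_3,\dots,v_6\rangle\\
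&v_5&v_2\mapsto-v_4,\ v_4\mapsto-v_6,\ v_1\mapsto v_5&\\ \hline
\end{array}
\]
\caption{The action of $\fk$ on $\g$ in the other six classes, read from \cite[Theorems 2.2 and 2.3]{FR}. The upper sign is for A4. For B1 we use $[v_1,v_3]=-2v_3$, correcting a misprint noted in \cite{The}.}
\label{six}
\end{table}

\begin{proof}
(1) In the six classes of Table~\ref{six}, the generators of $\fk$ act nilpotently and $\fk\subset[\fk,\g]$. If a Wang map exists, then $\lambda_*=0$ by Lemma~\ref{real}, and $\lambda$ is trivial since $K$ is connected.

In the other two classes there is a nontrivial homomorphism $\chi:K\to\R$. For A5 take $\chi(k)=\log\det(\Ad_k|_\g)$, for which $\chi_*(v_1+v_7)=-4$. For B3 the group $K$ is connected and abelian, so $\exp:\fk\to K$ is a surjective homomorphism. It is injective because $\ad_x$ is nilpotent and nonzero for each nonzero $x\in\fk$. Take $\chi(\exp x)=\theta^6(x)$, so that $\chi_*v_3=0$. In either class put $\lambda(k)=\exp(\chi(k)z)$ with $0\ne z\in\h$. Then $P_\lambda$ is nontrivial, and it has an invariant connection by Theorem~\ref{main}.

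(2) Let $W$ be a Wang map, and let $\pi:\h\to\lambda_*(\fk)$ be the orthogonal projection for an $\Ad(H)$-invariant inner product. Since $\pi$ commutes with $\Ad(\lambda(K))$, the composite $W_0=\pi\circ W$ is a Wang map, and $W_0(\g)=W_0(\fk)$. Hence $\ker W_0$ is $\Ad(K)$-invariant, $\g=\fk+\ker W_0$, and $\fk\cap\ker W_0=\ker\lambda_*$. Any complement $\fs$ of $\ker\lambda_*$ in $\ker W_0$ therefore shows that $G/K$ is $\lambda$-reductive, with canonical connection $W_0$. In class A5, uniqueness gives $W=W_0$.

(3) Here the brackets are \eqref{sl2}, \eqref{B3-brackets} and $[v_4,v_5]=v_6$. The bundle is trivial by (1), and by Lemma~\ref{real} the Wang maps are $W=\theta^2\otimes y$ with $y\in\h$. The curvature is again \eqref{B3-curv}. On the basis $\bar v_1,\bar v_2,\bar v_4,\bar v_6$ of $\g/\fk$, the endomorphism $X$ induced by $v_3\pm v_6$ is $\bar v_2\mapsto-\bar v_1$, $\bar v_1\mapsto\mp2\bar v_6$. So $\ker X=\langle\bar v_4,\bar v_6\rangle$ and $\im X=\langle\bar v_1,\bar v_6\rangle$. By Lemma~\ref{star} and the invertibility of $*$,
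\[
*F=c\,(\theta^2\wedge\theta^4)\otimes y\quad\text{for some }c\ne0 .
\]
On $G$ we have $d\theta^2=-2\theta^1\wedge\theta^2$ and $d\theta^4=-\theta^1\wedge\theta^4-\theta^2\wedge\theta^5$. The commutator term in $d_\omega{*F}$ vanishes because $[y,y]=0$, so
\[
\iota^*(d_\omega{*F})=c\,d(\theta^2\wedge\theta^4)\otimes y=-3c\,(\theta^1\wedge\theta^2\wedge\theta^4)\otimes y .
\]
Thus the connection is Yang--Mills only if $y=0$. In that case it is the product connection, which is flat.
\end{proof}

\section{Conclusions}

Over a Fels--Renner space, the invariant connections with compact structure group are determined by the quotient $\g/[\fk,\g]$. In the two classes with nontrivial bundles they are Yang--Mills because they satisfy a first-order equation: $F=0$ in class A5, and $*F=\pm F$ in class B3.

The projection argument for Theorem~\ref{all}(2) uses nothing about the particular space $G/K$. For compact $H$ it therefore gives an affirmative answer to the first question in \cite[\S5]{The}, which asks whether an invariant connection on $P_\lambda$ forces $\lambda$-reductivity. Compactness cannot simply be dropped. The orthonormal frame bundle of a Fels--Renner space carries the invariant Levi-Civita connection, but there $\lambda_*$ is injective, so $\lambda$-reductivity would make the space reductive.

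\end{document}
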